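# Artin groups and relative hyperbolicity: a short proof by lifting triangles to a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich and Schupp proved that an Artin group with all labels at least 7 is hyperbolic, in the sense of Farb, relative to its non-free two-generator standard subgroups. We give an elementary proof that works for labels at least 5. We show that every geodesic triangle of the coned-off Cayley graph with corners in the group lifts to the free group, and is therefore 3/2-slim. The only results quoted are van Kampen's lemma and Euler's formula.

## 1. Introduction

Let
$$G=\big\langle a_1,\dots,a_n \ \big|\ \underbrace{a_ia_ja_i\cdots}_{m_{ij}}=\underbrace{a_ja_ia_j\cdots}_{m_{ij}}\ \text{ whenever } i<j,\ m_{ij}<\infty\big\rangle$$
be an Artin group. Write $F$ for the free group on $a_1,\dots,a_n$, write $\Gamma$ for the Cayley graph of $G$ on these generators, and put $G_{ij}=\langle a_i,a_j\rangle\le G$.

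The *coned-off Cayley graph* $(X,d)$ is obtained from $\Gamma$ by adding a cone vertex for each coset $gG_{ij}$ with $m_{ij}<\infty$, joined to every element of that coset by an edge of length $1/2$. The group $G$ is *hyperbolic relative to these subgroups in the sense of Farb* if $X$ is hyperbolic. This means that, for some $\delta$, every geodesic triangle is *$\delta$-slim*: each side lies within distance $\delta$ of the union of the other two.

**Theorem.** *Suppose that $5\le m_{ij}\le\infty$ for all $i<j$. Then every geodesic triangle in $X$ with corners in $G$ is $3/2$-slim, and every geodesic triangle in $X$ is $10$-slim. In particular, $G$ is hyperbolic relative to $\{G_{ij}\mid m_{ij}<\infty\}$ in the sense of Farb.*

This contains the main theorem of Kapovich and Schupp [KS], which assumes $m_{ij}\ge7$. It also contains their remark that $\delta$ can be chosen independently of $G$.

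### Previous proofs

I know of three routes to the Kapovich–Schupp theorem. All use the lemma of Appel and Schupp [AS] that a relation in a two-generator Artin group with label $m$ has at least $2m$ syllables. McCammond [Mc] later gave a short geometric proof of that lemma.

1. Kapovich and Schupp use the small cancellation theory of [AS], including its description of the intersections of the $G_{ij}$. They approximate geodesics by "Artin-reduced" words, classify the equality diagrams between such words, and apply Papasoglu's thin bigon criterion [Pa].

2. Charney and Crisp [CC] have the most general result of the three. A two-dimensional Artin group is hyperbolic in Farb's sense, relative to its finite type standard parabolic subgroups, if and only if its Coxeter group is hyperbolic. Their proof combines van der Lek's embedding theorem, the CAT(0) metric on the Deligne complex [CD], a flat plane argument [Cr, Lemma 5], and a relative Milnor–Švarc lemma. The flat plane argument can be replaced by the construction of a CAT(−1) metric; see [MP, §3].

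3. By the Appel–Schupp lemma, the disjoint union of the Cayley graphs of the two-generator groups satisfies the graphical small cancellation condition $Gr(7)$ when all labels are at least 4. So the theorem can also be deduced from Gruber and Sisto [GS, Theorem 3.1]. Their proof establishes an isoperimetric inequality for the coned-off graph, and then invokes the theorem that a subquadratic isoperimetric inequality implies hyperbolicity.

### What is new

Each of these routes passes through a substantial general criterion for hyperbolicity. The proof below needs no such criterion, no normal forms for geodesics, and no embedding or intersection theorem for subgroups. It has two ingredients.

* **Triangles lift to the free group** (Proposition 2). We replace the triangle by a loop in $\Gamma$ of least possible area $N$. A diagram for this loop has at most $3N$ arcs, each arc supplies at most 3 syllables, and each face needs at least 10. Hence $N=0$, and slimness can be read off in a tree.
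* **The syllable bound, proved directly in $G$** (Lemma 1), by a calculation with $2\times2$ matrices.

To my knowledge Proposition 2, the resulting constants, and this proof of Lemma 1 are new. Hyperbolicity for labels 5 and 6 is not new, since [CC] covers it.

Several ideas are borrowed. Using all two-generator relations as relators, and merging faces, comes from [AS]. Proving that a quotient is hyperbolic by lifting triangles is the strategy of Dahmani, Hagen and Sisto [DHS] for quotients of mapping class groups. The representation in Lemma 1 is a specialisation of Squier's generalised Burau representation [Sq], and the recursion there is that of Rosen's continued fractions [Ro].

From now on, all $m_{ij}\ge5$.

## 2. The syllable bound

A *relator* is a nonempty cyclically reduced word in $a_i^{\pm1},a_j^{\pm1}$, for some pair with $m_{ij}<\infty$, that equals $1$ in $G$. The defining relations give relators, so the relators present $G$.

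A *switch* in a word or edge path is a pair of consecutive letters or edges that involve different generators. In a relator we count switches cyclically.

**Lemma 1.** *A relator in $a_i,a_j$ has at least $2m_{ij}$ switches. In particular, every relator has at least $10$.*

*Proof.* We first construct a representation of $G$. Let $\omega$ be the alternating form on $\mathbb R^n$ with $\omega(e_i,e_j)=2\cos(\pi/m_{ij})$ for $i<j$, where $\pi/\infty=0$. Let $T_i$ be the transvection $v\mapsto v+\omega(e_i,v)e_i$.

Fix $i<j$ with $m=m_{ij}<\infty$, and put $\lambda=2\cos(\pi/m)>0$. The form is nondegenerate on $U=\operatorname{span}(e_i,e_j)$, so $\mathbb R^n=U\oplus U^\perp$. The maps $T_i,T_j$ fix $U^\perp$ pointwise and act on $U$ by
$$A=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix}=JAJ^{-1},\qquad\text{where } J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
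Since $J^2=-I$, the two alternating products of $A$ and $B$ of length $m$ are $(AJ)^mJ^{-m}$ and $(BJ)^mJ^{-m}$. Both $AJ$ and $BJ$ have determinant $1$ and trace $\lambda$, so they have eigenvalues $e^{\pm\pi\sqrt{-1}/m}$ and $m$-th power $-I$. The two products therefore agree, and $a_i\mapsto T_i$ defines a representation of $G$.

Now suppose that a relator in $a_i,a_j$ has fewer than $2m$ switches. Its exponent sum is zero, because sending every generator to $1$ defines a homomorphism $G\to\mathbb Z$. So it involves both generators, and up to cyclic permutation it is
$$a_i^{r_{2h}}a_j^{r_{2h-1}}\cdots a_i^{r_2}a_j^{r_1},\qquad 1\le h\le m-1,\quad r_t\ne0,\quad \textstyle\sum_t r_t=0 .$$
The matrix $A^rJ$ acts on $\mathbb R\cup\{\infty\}$ by $\varphi_r(x)=r\lambda-1/x$, and $A^rB^{s}=-(A^rJ)(A^{s}J)$. Hence
$$\varphi_{r_{2h}}\circ\dots\circ\varphi_{r_1}=\mathrm{id}.$$
This identity survives cyclic shifts of the sequence $(r_t)$, and the sequence contains both signs. So if $h\ge2$ we may assume that $r_{h-1}r_h<0$.

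Put $x_0=\infty$ and $x_t=\varphi_{r_t}(x_{t-1})$. Then $x_{2h}=\infty$, so $x_{2h-1}=0$. Since $x_1=r_1\lambda\ne0$, we have $h\ge2$. The numbers $y_t=\operatorname{sgn}(r_t)\,x_t$ satisfy $y_1\ge\lambda$ and, whenever $y_{t-1}>0$,
$$y_t=|r_t|\lambda-\frac{\operatorname{sgn}(r_{t-1}r_t)}{y_{t-1}}\ \ge\ \lambda-\frac1{y_{t-1}}.\tag{1}$$
Compare them with $c_s=\sin\frac{(s+1)\pi}m\big/\sin\frac{s\pi}m$. We have $c_1=\lambda$ and $c_{m-1}=0$, while $c_s>0$ and $c_{s+1}=\lambda-1/c_s$ for $1\le s\le m-2$.

By (1) and induction, $y_s\ge c_s>0$ for $1\le s\le h-1$. The sign change then gives $y_h>\lambda=c_1$. Restarting the induction there gives $y_{h-1+s}>c_s$ for $1\le s\le h$. Thus $y_{2h-1}>c_h\ge0$, contradicting $x_{2h-1}=0$. ∎

## 3. Lifting triangles

### Sheets and steps

A *sheet* is a subgraph of $\Gamma$ of one of two kinds:

* a single edge, or
* a coset $gG_{ij}$ with $m_{ij}<\infty$, together with its edges labelled $a_i$ or $a_j$.

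The *centre* of a sheet is the midpoint of the edge, or the cone vertex of the coset. Sheets are connected. All vertices of a sheet are within $1/2$ of its centre in $X$, hence within $1$ of each other. A switch determines a pair of generators and a coset, so:

**(S1)** *Two sheets that contain a common switch are equal.*

A geodesic of $X$ with endpoints in $G$ is a sequence of *steps* of length $1$. Each step is an edge of $\Gamma$ or a pair of cone edges, so it joins two vertices of a sheet through the centre. Call this the sheet of the step. A *route* for the step is any edge path in its sheet with the same endpoints.

**(S2)** *A sheet $Q$ meets the sheets of at most three steps of a geodesic.*

Indeed, suppose that $Q$ meets the sheets of the $s$-th and $t$-th steps, with $s<t$. Passing through these three sheets shows that the start of step $s$ is within distance $3$ of the end of step $t$. So $t-s+1\le3$.

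### Area and diagrams

The *area* of a loop in $\Gamma$ is the least number of conjugates of relators whose product in $F$ is the label of the loop. It is unchanged by moving the base point or cancelling a backtrack. A loop in a sheet has area at most $1$.

A *diagram* for a loop $q$ is a finite connected plane graph with a graph map to $\Gamma$. The boundary walk of the outer face must map to $q$, and the boundary walk of each inner face must map into a sheet. We use the two directions of van Kampen's lemma [LS, §V.1], [Br, §4].

**(K1)** *A cyclically reduced loop of area $N$ has a diagram with exactly $N$ inner faces, each labelled by a relator.*

**(K2)** *The outer label of a diagram is a product in $F$ of conjugates of the inner face labels, one for each face. So a loop that has a diagram with $N$ inner faces has area at most $N$.*

**Proposition 2.** *Let $\Delta$ be a geodesic triangle in $X$ with corners in $G$, and let $\sigma_1,\dots,\sigma_k$ be its steps, in cyclic order from a corner. There are routes $p_t$ for the $\sigma_t$ such that the label of the loop $p=p_1\cdots p_k$ is trivial in $F$.*

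*Proof.* Let $P_t$ be the sheet of $\sigma_t$. Choose the routes to minimise the area $N$ of $p$, and suppose that $N>0$.

Cancel backtracks cyclically to obtain a cyclically reduced loop $q=q_1\cdots q_k$, where the possibly empty path $q_t$ consists of the surviving edges of $p_t$. Take a diagram $D$ for $q$ as in (K1). All its boundary labels, inner and outer, are cyclically reduced, so $D$ has no vertex of degree one.

The three sides of $\Delta$ divide $q$ into three consecutive, possibly empty, paths. Mark the vertices of $D$ where these divisions occur. Call a vertex a *node* if it is marked or has degree at least $3$. The nodes cut $D$ into *arcs*, which may be closed. Say there are $V$ nodes and $E$ arcs. At most three nodes have degree $2$, and Euler's formula gives $V-E+N=1$. Hence $2E\ge3V-3=3E-3N$, that is,
$$E\le3N.\tag{2}$$

Call an arc *interior* if it does not border the outer face, and *exterior* if it separates an inner face from the outer face. The remaining arcs border no inner face.

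**Claim 1.** *An interior arc contains no switch.*

Suppose that it contains one. By (S1), the faces $f,f'$ on its two sides have boundaries in the same sheet $Q$. Erase one edge of the arc.

If $f\ne f'$, these faces merge into one face with boundary in $Q$. If $f=f'$, the graph falls into two components, and we discard the one that does not contain the outer boundary. The discarded component contains a cycle, since $D$ has no vertex of degree one, so at least one inner face disappears. The boundary of the enlarged face is part of the boundary of $f$, so it lies in $Q$.

In both cases $q$ has a diagram with fewer than $N$ inner faces, contradicting (K2).

**Claim 2.** *An exterior arc contains at most two switches.*

Let $f$ be the inner face along the arc, and let $Q$ be its sheet. The arc has no marked vertex in its interior, so all its edges come from one side of $\Delta$. If it contains an edge of $q_t$, then $P_t$ meets $Q$. By (S2), the arc is therefore a concatenation of at most three subpaths, each contained in a single $q_t$. It suffices to show that none of these subpaths contains a switch.

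Suppose that the subpath in $q_t$ does. Then $P_t=Q$ by (S1). Erase an edge $\varepsilon$ of this subpath, merging $f$ with the outer face. The new diagram has $N-1$ inner faces. Its outer boundary $q'$ is obtained from $q$ by replacing $\varepsilon$ with the rest of the boundary of $f$, which is a path in $P_t$.

The same replacement in $p_t$ gives another route for $\sigma_t$, and hence a new loop $p'$. The cancellations that turned $p$ into $q$ turn $p'$ into $q'$. By (K2), $p'$ has area at most $N-1$, contradicting the choice of routes.

**The count.** By Lemma 1, the boundary walks of the inner faces have at least $10N$ switches in total. Each switch occurs either inside an arc or just as the walk leaves an arc. Charge it to that arc. An interior arc is traversed twice by inner faces, so it is charged at most twice, by Claim 1. An exterior arc is traversed once, so it is charged at most three times, by Claim 2. Other arcs are not charged. With (2) this gives
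$$10N\le3E\le9N,$$
a contradiction. Thus $N=0$. ∎

## 4. Proof of the Theorem

**Corners in $G$.** Keep the notation of Proposition 2. Let $\sigma_1\cdots\sigma_l$ be a side of $\Delta$, and let $z$ be a point of $\sigma_s$ with $s\le l$. If $s=l$, then $z$ is within $1$ of a corner, so assume $s<l$.

By Proposition 2, $p$ lifts to a closed path in the Cayley tree of $F$. Three paths forming a closed path in a tree have a common vertex, namely the centre of the tripod spanned by their endpoints. Apply this to the lifts of
$$p_1\cdots p_s,\qquad p_{s+1}\cdots p_l,\qquad p_{l+1}\cdots p_k,$$
and project to $\Gamma$. We obtain a vertex $v\in P_r\cap P_t\cap P_u$ with $r\le s<t\le l<u$.

The start of $\sigma_r$ and the end of $\sigma_t$ are both within $1$ of $v$. Since the side is geodesic, $t-r+1\le2$, which forces $r=s$. Now move from $z$ to the centre of $P_s$, then to $v$, then to the centre of $P_u$. Each move has length at most $1/2$, and the last point lies on $\sigma_u$, which belongs to another side. So $\Delta$ is $3/2$-slim.

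**Arbitrary corners.** Drawing a diagonal shows that geodesic quadrilaterals with corners in $G$ are $3$-slim. For each $x\in X$ choose $x'\in G$ with $d(x,x')\le1/2$. We claim that any geodesics $[x,y]$ and $[x',y']$ are at Hausdorff distance at most $4$.

A geodesic whose interior misses $G$ has length at most $1$. So the claim is clear if $[x,y]$ misses $G$. Otherwise let $g$ and $h$ be the first and last points of $G$ on $[x,y]$. The end segments $[x,g]$ and $[h,y]$ lie within $3/2$ of $x'$ and $y'$ respectively. In particular, the integers $d(x',g)$ and $d(h,y')$ are at most $1$. The $3$-slim quadrilateral with corners $x',g,h,y'$ now shows that $[g,h]$ and $[x',y']$ are at Hausdorff distance at most $4$. This proves the claim.

Finally, compare a geodesic triangle with corners $x,y,z$ to one with corners $x',y',z'$. Each side of the first lies within $4+\tfrac32+4<10$ of the union of its other two sides. ∎
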